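\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{An order formula for unipotent radicals of pseudo-reductive groups}
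\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponent of the geometric unipotent radical of a pseudo-reductive group in good odd characteristic $p$, in terms of a Cartan subgroup, the Coxeter numbers and the inseparable field extensions attached to the group. For $p\geq 7$ this covers all pseudo-reductive groups. The result follows from an exact formula, valid for any nilpotent ideal of a commutative algebra, for the level of the $p^s$-th powers in a congruence subgroup of a simple group. We also obtain all the power subgroups of these congruence subgroups, and the exponents of Frobenius kernels.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a pseudo-reductive group over a field $k$ of characteristic $p>0$: a smooth connected affine $k$-group with no non-trivial smooth connected unipotent normal $k$-subgroup. If $k$ is imperfect, the geometric unipotent radical $\RR_u(G_{\bar k})$ can be large. By the structure theorem of Conrad, Gabber and Prasad \cite[Thm.~5.1.1]{CGP15}, $G$ is \emph{standard} if $p\geq 5$, and also if $p=3$ and its root system has no component of type $G_2$. Over the separable closure $k_s$, a standard group has a presentation
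\begin{equation}\label{std}
G_{k_s}=\Big(\prod_i \R_{k_i/k_s}(G_i')\rtimes C\Big)\Big/\prod_i\R_{k_i/k_s}(T_i');
\end{equation}
see \cite[\S1.4, Thm.~4.1.1]{CGP15}. Here $\R$ denotes Weil restriction, each $k_i/k_s$ is a finite purely inseparable extension, and $G_i'$ is a simple simply connected $k_i$-group with maximal torus $T_i'$. The commutative group $C$ embeds as a Cartan subgroup of $G_{k_s}$. It comes with homomorphisms
\[\prod_i\R_{k_i/k_s}(T_i')\stackrel{\phi}{\to}C\stackrel{\psi}{\to}\prod_i\R_{k_i/k_s}(T_i'/Z_{G_i'})\]
whose composite is the natural map; $\psi$ gives the action of $C$, and $\phi$ gives the anti-diagonal central subgroup by which one divides.

Bate, Martin, R\"ohrle and Stewart \cite{BMRS19} began the study of $\RR_u(G_{\bar k})$ as a group, by way of two invariants. The first is the nilpotency class, which they computed for almost all standard groups. The second is the \emph{exponent} $e(\RR_u(G_{\bar k}))$, by which we mean the least $s$ such that every element has order dividing $p^s$. For Weil restrictions they gave bounds on the exponent, and they left its value open. Bannuscher, Gruchot and Stewart \cite{BGS} improved the upper bound for $\GL_n$ and proved a lower bound in terms of the rank. This gave the exact value in some cases, notably in rank one and when the rank is large compared with the extension. The general case remained open, even for $\GL_n$. In this paper we solve the problem in all good odd characteristics, and for $\GL_n$ in every characteristic.

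We need some notation. If $k'/k$ is finite and purely inseparable, then there are unique powers $q_1\geq\dots\geq q_l>1$ of $p$ with
\begin{equation}\label{trunc}
k'\otimes_k\bar k\cong \bar k[x_1,\dots,x_l]/(x_1^{q_1},\dots,x_l^{q_l}).
\end{equation}
Put $q_i=1$ for $i>l$, and for an integer $h\geq 2$ define
\[E(k'/k,h):=\Big\lceil\log_p\min\Big\{q_1+\dots+q_h,\ 1+\sum_{i=1}^l(q_i-1)\Big\}\Big\rceil .\]
For a simple group with Coxeter number $h$, consider the condition
\[\text{$p$ is good, and if $p=2$ then $h$ is not a power of $2$.}\tag{$\dagger$}\]
Thus ($\dagger$) excludes the bad primes, and type $A_{2^t-1}$ in characteristic $2$.

\begin{theorem}\label{main}
Let $G$ be a standard pseudo-reductive group with presentation \eqref{std}. Let $h_i$ be the Coxeter number of $G_i'$, and let $E(G)$ be the largest of $e(\RR_u(C_{\bar k}))$ and the integers $E(k_i/k_s,h_i)$.

(i) If every $G_i'$ satisfies $(\dagger)$, then $e(\RR_u(G_{\bar k}))=E(G)$.

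(ii) In all cases, $E(G)-2\leq e(\RR_u(G_{\bar k}))\leq E(G)$.
\end{theorem}

When $p\geq 7$, part (i) applies to every pseudo-reductive group. For Weil restrictions the term coming from $C$ disappears.

\begin{cor}\label{weil}
Let $k'/k$ be finite and purely inseparable. Let $G'$ be a non-commutative reductive $k'$-group, and let $h$ be the largest Coxeter number of a simple factor of $G'$. Suppose that all the simple factors satisfy $(\dagger)$, or that $G'=\GL_h$. Then the geometric unipotent radical of $\R_{k'/k}(G')$ has exponent $E(k'/k,h)$.
\end{cor}

These results come from a finer statement in which no field extension appears. Let $H$ be an affine algebraic group over an algebraically closed field $F$ of characteristic $p$, and let $I$ be an ideal of a commutative $F$-algebra $A$. Write $H(I)$ for the kernel of $H(A)\to H(A/I)$. The \emph{level} of a subset of $H(A)$ is the smallest ideal $J$ such that $H(J)$ contains it. For $q$ a power of $p$, let $I^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $I$. Given $h\geq 2$, put $\tau=\lceil\log_p h\rceil$. Define $\fa_s(I):=I^{p^s}$ for $0\leq s\leq\tau$, and for $u\geq 1$ define
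\[\fa_{\tau+u}(I):=I^{p(h-1)}\cdot\big(I^{[p]}I^{[p^2]}\cdots I^{[p^{u-1}]}\big)^{(p-1)(h-1)}\cdot\big(I^{[p^u]}\big)^{p^\tau-h+1}.\]

\begin{theorem}\label{level}
Let $H$ be a simple $F$-group for which $p$ is very good, or $\GL_n$ with $n\geq2$, or $\SL_n$ with $n$ not a power of $p$. Let $h$ be its Coxeter number, and let $I$ be a nilpotent ideal of a commutative $F$-algebra $A$. Then for every $s\geq 0$, the set $\{g^{p^s}\mid g\in H(I)\}$ has level exactly $\fa_s(I)$.

If $H$ is simple, $p$ is very good and $A$ is local, then this set generates $H(\fa_s(I))$.
\end{theorem}

\begin{remarks}
(i) Take $A=k'\otimes_k\bar k$ and $I$ its maximal ideal. For a simple group in very good characteristic, Theorem~\ref{level} then describes the whole series of power subgroups of the geometric unipotent radical of the Weil restriction.

(ii) Theorem~\ref{level} is a counterpart over rings of Testerman's order formula \cite{Tes95} for a regular unipotent element, which has order $p^\tau$. It implies that the $a$-th Frobenius kernel has exponent $a+\tau$; see Corollary~\ref{frob}.

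(iii) The function $E$ was introduced in \cite{BGS}, where $E(k'/k,r)$ is shown to be a lower bound for $\GL_r$ and, under mild conditions on $p$, for simple groups of rank $r$. In particular, for $\GL_n$ only the upper bound in Corollary~\ref{weil} is new.

(iv) The term $e(\RR_u(C_{\bar k}))$ is needed, by \cite[Rem.~4.7]{BMRS19}. Neither half of ($\dagger$) can be dropped from Theorem~\ref{main}(i); see Example~\ref{sharp}. We do not determine the exact exponent when ($\dagger$) fails.
\end{remarks}

The upper bound is proved in all characteristics, by transporting an estimate on a Borel subgroup through Steinberg's adjoint quotient. It refines the use of the Cayley--Hamilton theorem in \cite{BGS}. The lower bound is harder, because elements of maximal order need not exist in a Borel subgroup (Example~\ref{borel}). We detect them with invariant theory. The Frobenius splitting of the nilpotent cone \cite{MvdK92,KLT99} reduces the problem to the non-vanishing of certain Weyl group invariants modulo $p$-th powers. For the exceptional groups we prove this uniformly, with a characteristic $p$ version of K.~Saito's primitive derivation \cite{Sai93}.

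\section{Notation and Preliminaries}

Throughout, $F$ is an algebraically closed field of characteristic $p$, and algebras are commutative. Simple groups are connected and may have a finite centre. The \emph{bad} primes are $2$ in every type other than $A$, $3$ in the exceptional types, and $5$ in type $E_8$. The other primes are \emph{good}. A good prime is \emph{very good} unless the type is $A_{n-1}$ and $p\mid n$.

Let $H$ be a smooth affine $F$-group. We write $\m_H\subseteq F[H]$ for the ideal of the identity, and $[N]\colon H\to H$ for the morphism $g\mapsto g^N$. If $N$ is a power of $p$, then $g^N-1=(g-1)^N$ in a faithful representation, so
\begin{equation}\label{trivial}
[N]^*\m_H\subseteq\m_H^N.
\end{equation}
The level of a subset of $H(A)$ is generated by the values on it of the functions in $\m_H$. If $I$ is nilpotent, a choice of formal coordinates at the identity identifies $H(I)$ with the set of $(\dim H)$-tuples of elements of $I$. In particular, an \'etale isogeny induces a level-preserving isomorphism on these groups.

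Let $k'/k$ be finite and purely inseparable. By results of Pickert and Rasala (see \cite{Ras71} or \cite[\S2]{BGS}), $k'$ has generators $t_1,\dots,t_l$ with $t_i^{q_i}\in k[t_1^{q_i},\dots,t_{i-1}^{q_i}]$, where the $q_i$ are non-increasing powers of $p$ with product $[k':k]$. Taking $q_i$-th roots of the coefficients gives a polynomial $f_i$ over $\bar k$ such that $x_i:=t_i-f_i(t_1,\dots,t_{i-1})$ has $x_i^{q_i}=0$ in $A:=k'\otimes_k\bar k$. Comparing dimensions yields \eqref{trunc}. Let $\m_A$ be the maximal ideal of $A$. If $G'$ is a split reductive $k'$-group and $H$ is the $\bar k$-group with the same root datum, then $\R_{k'/k}(G')(\bar k)=H(A)$, and the geometric unipotent radical has group of points $H(\m_A)$; see \cite[Prop.~A.5.11]{CGP15}.

We now collect three facts about the ideals $\fa_s$. The bookkeeping is that of Doty's carry patterns \cite{Dot85}. Fix $h\geq 2$ and $s\geq 0$, and put
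\[n_0:=p^s,\qquad n_a:=\max\{p^{s-a}-h+1,\,0\}\quad(a\geq 1),\qquad d_a:=n_a-pn_{a+1}\quad (a\geq 0).\]
The $d_a$ are the exponents in the definition of $\fa_s$, so that
\[\fa_s(I)=\prod_{a\geq 0}\big(I^{[p^a]}\big)^{d_a}\qquad\text{and}\qquad n_a=\sum_{b\geq a}p^{b-a}d_b.\]
Let $\m=(z_1,\dots,z_d)$ in a polynomial or power series ring over $F$. For a monomial $\mu=\prod z_i^{b_i}$ put $\nu_a(\mu):=\sum_i\lfloor b_i/p^a\rfloor$. This is the largest $n$ with $\mu\in(\m^{[p^a]})^n$. We call $\mu$ \emph{restricted} if all $b_i<p$.

\begin{lemma}\label{intersect}
We have $\fa_s(\m)=\bigcap_{a\geq 0}(\m^{[p^a]})^{n_a}$.
\end{lemma}
\begin{proof}
Both sides are monomial ideals, and the formula for $n_a$ gives the inclusion from left to right. Suppose $\nu_a(\mu)\geq n_a$ for all $a$. Working downwards in $a$, divide $\mu$ at stage $a$ by a product of $d_a$ factors of the form $z_i^{p^a}$. This is possible, because the earlier stages have lowered $\nu_a$ by exactly $pn_{a+1}=n_a-d_a$. Hence $\mu\in\fa_s(\m)$.
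\end{proof}

\begin{lemma}\label{vanish}
For $A=k'\otimes_k\bar k$, we have $\fa_s(\m_A)=0$ if and only if $s\geq E(k'/k,h)$.
\end{lemma}
\begin{proof}
Put $\ell=1+\sum(q_i-1)$. A monomial ideal of $\bar k[x_1,\dots,x_l]$ has non-zero image in $A$ exactly when it contains $\mu=\prod x_i^{q_i-1}$. So by Lemma~\ref{intersect}, $\fa_s(\m_A)\neq0$ if and only if $\nu_a(\mu)\geq n_a$ for all $a$. For $a=0$ this says $\ell>p^s$. For $a\geq 1$ it says $\nu_a(\mu)+h>p^{s-a}$, that is,
\[\sigma_a:=hp^a+\sum_i\max\{q_i-p^a,0\}>p^s.\]
Now $\sigma_a\geq q_1+\dots+q_h$ for every $a$, with equality if $p^a=q_h$. This proves the lemma if $q_h>1$. If $q_h=1$, then $\ell\leq q_1+\dots+q_h\leq\sigma_a$, so the only condition is $\ell>p^s$, as required.
\end{proof}

\begin{lemma}\label{polar}
Suppose $f\in F[[z_1,\dots,z_d]]$ involves a monomial $\prod_a\mu_a^{p^a}$, where each $\mu_a$ is restricted of degree $d_a$. Let $I$ be a nilpotent ideal of an $F$-algebra. Then the values of $f$ on $d$-tuples from $I$ generate an ideal containing $\fa_s(I)$.
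\end{lemma}
\begin{proof}
Since $F$ is infinite, rescaling the variables independently shows that the $F$-span of the values of a power series contains the values of each monomial it involves. So we may assume $f=\prod_a\mu_a^{p^a}$. Write $\mu_a=\prod_i z_i^{b_{ia}}$, and substitute $z_i=\sum_{a,j} y_{iaj}$, where $1\leq j\leq b_{ia}$. As $b_{ia}<p$, the monomial $\prod_{i,a,j}y_{iaj}^{p^a}$ occurs in the result with coefficient $\prod b_{ia}!\neq 0$. Its values therefore lie in the span of those of $f$, and they generate $\fa_s(I)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{level}}

In this section $H$ is a connected reductive $F$-group with Lie algebra $\h$. We fix a maximal torus $T$, with Lie algebra $\ft$, root system $\Phi$ and Weyl group $W$, and a Borel subgroup $B=TU$.

\subsection{Upper bound}
There is no restriction on $p$ in the following result.

\begin{prop}\label{upper}
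Suppose that the derived group $\D(H)$ is simple and simply connected, with Coxeter number $h$, and that $d\alpha\neq 0$ on $\ft$ for all $\alpha\in\Phi$. Then $[p^s]^*\m_H\subseteq\fa_s(\m_H)$. Consequently $g^{p^s}\in H(\fa_s(I))$ for every ideal $I$ of an $F$-algebra and every $g\in H(I)$.
\end{prop}

\begin{proof}
The inclusion can be checked in the completed local ring at $1$. By \eqref{trivial} and Lemma~\ref{intersect}, it suffices to prove that
\begin{equation}\label{goal}
[Nq]^*\m_H\subseteq(\m_H^{[q]})^{j},\qquad j:=N-h+1,
\end{equation}
whenever $N$ and $q$ are powers of $p$ and $N\geq h$.

We begin on $B$. Write $F[B]=F[T][u_\alpha\mid\alpha>0]$, where the $u_\alpha$ are root coordinates on $U$. Since $[N]$ commutes with conjugation by $T$, the function $[N]^*u_\alpha$ is an $F[T]$-linear combination of monomials $\prod u_\beta^{b_\beta}$ with $\sum b_\beta\beta=\alpha$. Such a monomial has degree at most the height of $\alpha$, hence at most $h-1$. But $[N]^*u_\alpha\in\m_B^N$ by \eqref{trivial}, so all the coefficients lie in $\m_T^j$. Also $[N]^*\m_T\subseteq\m_T^N$. Therefore
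\begin{equation}\label{onB}
[N]^*\m_B\subseteq\m_T^jF[B].
\end{equation}

Next we pass from $B$ to $H$. Extend the fundamental representations of $\D(H)$ to $H$, and let $\chi_1,\dots,\chi_r$ be their characters. Together with the quotient map they define a morphism
\[\chi\colon H\to\Sigma:=\mathbb{A}^r\times H/\D(H).\]
By Steinberg \cite[\S\S6, 8]{Ste65}, the scheme-theoretic fibre of $\chi$ through $1$ is the reduced variety $\mathcal U$ of unipotent elements, which has codimension $\dim\Sigma$ in $H$. Since $H$ and $\Sigma$ are smooth, $\chi$ is flat along $\mathcal U$.

Put $D=F[T]/\m_T^j$, and let $J$ be the kernel of $\chi^*\colon F[\Sigma]\to D$. Consider the maps
\[F[H]/JF[H]\longrightarrow F[H]\otimes_{F[\Sigma]}D\longrightarrow F[H\times U]\otimes_F D,\]
where the second is induced by $(g,u,t)\mapsto(gtug^{-1},t)$. The first is injective, because $F[\Sigma]/J\to D$ is injective and $F[H]/JF[H]$ is flat over $F[\Sigma]/J$. The second is a map of flat modules over the local Artinian ring $D$. Modulo the maximal ideal it becomes $F[\mathcal U]\to F[H\times U]$, which is injective since $\mathcal U$ is reduced and is covered by the conjugates of $U$. Hence the second map is injective too.

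If $f\in\m_H$, the function $(g,b)\mapsto f(gbg^{-1})$ on $H\times B$ lies in $F[H]\otimes\m_B$. So by \eqref{onB}, the composite above kills $[N]^*f$. We conclude that
\begin{equation}\label{inJ}
[N]^*\m_H\subseteq JF[H].
\end{equation}

Now let $\varphi\in J$, regarded as a class function on $H$. We claim that $\varphi\in\m_H^j$. Otherwise its leading form at $1$ is a non-zero $H$-invariant polynomial on $\h$ of degree less than $j$. This polynomial vanishes on $\ft$, because $\varphi|_T\in\m_T^j$. But the conjugates of $\ft$ are dense in $\h$, since the action map $H\times\ft\to\h$ has surjective differential at $(1,y)$ whenever all $d\alpha(y)\neq0$. This contradiction proves the claim.

Finally, $\chi$ and $J$ are defined over $\F_p$, for the split form of $H$. Every character $\theta$ of a representation satisfies $\theta(g^q)=\theta(g)^q$. Hence $J$ is generated by elements $\varphi$ with $[q]^*\varphi=\varphi^q$, and $\varphi^q\in(\m_H^{[q]})^j$ by the claim. Applying $[q]^*$ to \eqref{inJ} gives \eqref{goal}.
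\end{proof}

The proposition applies to $\GL_n$. If $H$ is simple and simply connected, it also applies to
\[\widehat H:=H\rtimes T_{\ad},\qquad T_{\ad}:=T/Z_H,\]
because each root belongs to a basis of the character group of $T_{\ad}$. Since $H\subseteq\widehat H$, and central isogenies of simple groups are \'etale in very good characteristic, the level in Theorem~\ref{level} is contained in $\fa_s(I)$.

\subsection{Lower bound}\label{sec:lower}
For the opposite inclusion it suffices to treat the following groups:

(a) $\GL_n$ with $n\geq 2$, and $\SL_n$ with $n\geq3$ not a power of $p$;

(b) $\Sp_{2n}$ with $n\geq1$ and $\SO_{2n+1}$ with $n\geq 2$, where $p$ is odd;

(c) the simply connected exceptional groups, where $p$ is good.

Indeed, up to \'etale isogeny only $\SO_{2n}$ is missing, and its subgroup $\SO_{2n-1}$ has the same Coxeter number.

Let $\h'=\mathfrak{gl}_n$ in case (a), and $\h'=\h$ otherwise. Then $\h'$ has a non-degenerate invariant symmetric form $\la\ ,\ \ra$, namely the trace form in cases (a) and (b) and the Killing form in case (c). We write $X\mapsto X^{[p]}$ for the $p$-operation on $\h'$, and $X^{[p^s]}$ for its iterates. Let $\m\subseteq F[\h]$ be the ideal of the origin.

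The nilpotent cone $\mathcal N\subseteq\h$ is normal, and its ideal is generated by a regular sequence of homogeneous invariants $P_i$ \cite[\S\S7, 8]{Jan04}. In cases (a) and (b) these are, up to sign, the non-constant coefficients of the characteristic polynomial. Let $\Lambda$ be the polynomial ring generated by the $P_i$, and let $\n$ be the ideal of $\Lambda$ which they generate.

\begin{lemma}\label{fedder}
We have $\Lambda\cap\m^{[p]}=\n^{[p]}$.
\end{lemma}
\begin{proof}
In good characteristic the cotangent bundle of $H/B$ is Frobenius split, by Mehta and van der Kallen \cite{MvdK92} in type $A$ and by Kumar, Lauritzen and Thomsen \cite{KLT99} in general. It maps properly and birationally onto the normal variety $\mathcal N$, so $\mathcal N$ is Frobenius split; see \cite[Ch.~5]{BK05}. Fedder's criterion for complete intersections \cite[Prop.~2.1]{Fed83} now gives $\prod P_i^{p-1}\notin\m^{[p]}$. This element spans the socle of $\Lambda/\n^{[p]}$. Hence $\Lambda/\n^{[p]}\to F[\h]/\m^{[p]}$ is injective.
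\end{proof}

In the next two subsections we specify homogeneous polynomial maps $\xi_1,\dots,\xi_r\colon\h\to\h'$ with the following properties.
\begin{itemize}
\item The map $\xi_r$ has degree $h-1$, and the others have smaller degree.
\item The values of the $\xi_i$ at any point commute with each other.
\item The $\xi_i$ are a basis of a $\Lambda$-module $M$ which contains the map $X\mapsto X$ and is stable under the pointwise $p$-operation.
\end{itemize}
By the second property, $(\sum f_i\xi_i)^{[p]}=\sum f_i^p\xi_i^{[p]}$ for $f_i\in\Lambda$. For $\zeta\in M$, let $\lambda_\zeta\in\Lambda$ be the coefficient of $\xi_r$ in $\zeta$, and put $Q_\zeta(X):=\la\zeta(X),X\ra$. In each case $Q_\zeta\in\Lambda$. We shall prove the following.

\begin{prop}\label{key}
If $\zeta$ is either $X^{[p^\tau]}$ or $\xi_r^{[p]}$, then neither $\lambda_\zeta$ nor $Q_\zeta$ lies in $\n^{[p]}$.
\end{prop}

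By Lemma~\ref{fedder}, these four invariants then lie outside $\m^{[p]}$. We first show that they control all the iterates of the $p$-operation.

\begin{lemma}\label{monomial}
For each $s\geq0$ there is $Y\in\h$ such that the polynomial $\la X^{[p^s]},Y\ra$ involves a monomial $\prod_a\mu_a^{p^a}$, with each $\mu_a$ restricted of degree $d_a$.
\end{lemma}
\begin{proof}
If $s\leq\tau$, we must find $Y$ with $\la X^{[p^s]},Y\ra\notin\m^{[p]}$. Suppose there is none. Then modulo $\m^{[p]}$ the element $X^{[p^s]}$ is zero or, if $H=\SL_n$, a scalar matrix. The same then holds for $X^{[p^\tau]}$. So $\la X^{[p^\tau]},X\ra\in\m^{[p]}$, contrary to Proposition~\ref{key}.

Now let $s=\tau+u$ with $u\geq1$. We work modulo the monomial ideal
\[K:=\sum_{a\geq1}(\m^{[p^a]})^{n_a+1}.\]
For $1\leq a\leq u$ write $X^{[p^{s-a}]}=\sum_i c_{a,i}\,\xi_i$, with $c_{a,i}\in\Lambda$ homogeneous of degree $p^{s-a}-\deg\xi_i$. If $i<r$, this degree exceeds $n_a$, so $c_{a,i}^{p^a}\in K$. Let $\lambda_i$ be the coefficient of $\xi_r$ in $\xi_i^{[p]}$. We have $X^{[p^s]}=\sum_i c_{1,i}^p\,\xi_i^{[p]}$, and $c_{a,r}=\sum_i c_{a+1,i}^p\lambda_i$ for $1\leq a<u$. Hence
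\[X^{[p^s]}\equiv c_{1,r}^p\,\xi_r^{[p]}\qquad\text{and}\qquad c_{a,r}^{p^a}\equiv \lambda_r^{p^a}c_{a+1,r}^{p^{a+1}}\pmod K.\]
Since $\la\xi_r(X)^{[p]},X\ra\notin\m^{[p]}$, there is $Y\in\h$ such that $f_0:=\la\xi_r(X)^{[p]},Y\ra\notin\m^{[p]}$. Put $f_a=\lambda_r$ for $1\leq a<u$, and $f_u=c_{u,r}$. Then
\begin{equation}\label{product}
\la X^{[p^s]},Y\ra\equiv f_0f_1^pf_2^{p^2}\cdots f_u^{p^u}\pmod K.
\end{equation}
Each $f_a$ is homogeneous of degree $d_a$, and lies outside $\m^{[p]}$ by Proposition~\ref{key}.

Let $\bar f_a\neq0$ be the sum of the restricted terms of $f_a$. If the factor $f_a$ in \eqref{product} is replaced by an element of $\m^{[p]}$, the product falls into $(\m^{[p^{a+1}]})^{1+n_{a+1}}\subseteq K$, because $f_{a+1}f_{a+2}^p\cdots$ has degree $n_{a+1}$. So we may replace each $f_a$ in turn by $\bar f_a$. Every monomial $\mu$ of the non-zero polynomial $\prod\bar f_a^{\,p^a}$ has the required form. It satisfies $\nu_a(\mu)=n_a$ for all $a$, so $\mu\notin K$. Therefore $\mu$ occurs in $\la X^{[p^s]},Y\ra$.
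\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Let $H$ be as in (a), (b) or (c). Regard $H$ as a matrix group, using the natural representation in case (a). Take $Y$ as in Lemma~\ref{monomial}, and extend $\la\,\cdot\,,Y\ra$ from $\h'$ to a linear form $L$ on all matrices. In formal coordinates at $1$, the matrix $g-1$ has as its linear term the generic element $X$ of $\h$. So the function
\[g\mapsto L(g^{p^s}-1)=L\big((g-1)^{p^s}\big)\]
has leading form $\la X^{[p^s]},Y\ra$. By Lemma~\ref{polar}, its values on $H(I)$ generate an ideal containing $\fa_s(I)$. With the upper bound, this proves the first assertion.

For the second we may take $H$ simply connected. The subgroup generated by the $p^s$-th powers is normal in $H(A)$. By Klingenberg \cite{Kli61} and Abe \cite{Abe69}, every normal subgroup of $H(A)$ lies, for some ideal $J$, between $H(J)$ and the preimage of the centre of $H(A/J)$. Our subgroup lies in $H(I)$ and $Z_H$ is \'etale, so it equals $H(J)$. Comparing levels gives $J=\fa_s(I)$.
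\end{proof}

When $H=\SL_n$, the form $L$ vanishes on scalar matrices. So the proof gives a little more:
\begin{equation}\label{nonscalar}
\text{in case (a), if $\fa_s(I)\neq0$ then $g^{p^s}$ is non-scalar for some $g\in\SL_n(I)$,}
\end{equation}
where, as in (a), $n\geq 3$ is not a power of $p$. It remains to construct the $\xi_i$ and to prove Proposition~\ref{key}.

\subsection{The classical groups}
Put $\epsilon=1$ in case (a) and $\epsilon=2$ in case (b), so that $h=\epsilon n$. Take $r=n$ and $\xi_i(X)=X^{\epsilon i-1}$ for $1\leq i\leq n$. Apart from a factor $z$ when $H=\SO_{2n+1}$, the characteristic polynomial of $X$ is $f(z^\epsilon)$, where
\[f(z)=z^n-P_1z^{n-1}+\dots+(-1)^nP_n.\]
For $\SL_n$ we have $P_1=0$, and $P_1$ is omitted from the generators of $\Lambda$. The Cayley--Hamilton theorem gives $X^{\epsilon-1}f(X^\epsilon)=0$, and the $\xi_i$ are linearly independent at a regular nilpotent element. So they have the properties listed in \S\ref{sec:lower}.

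\begin{proof}[Proof of Proposition \ref{key} in cases (a) and (b)]
Let $\kappa_m$ and $\pi_m$ be the complete symmetric function and the power sum of degree $m$ in the roots of $f$, regarded as polynomials in the $P_i$. We have $\zeta=X^{\epsilon(n+m)-1}$, where $\epsilon m$ is $p^\tau-h+1$ or $(p-1)(h-1)$. Since $p^{\tau-1}\leq h-1$, in both cases $1\leq m\leq(p-1)n$. For $\SL_n$, the assumptions on $n$ give $m\geq2$.

The remainder of $z^{n+m-1}$ on division by $f$ has $\kappa_m$ as its coefficient of $z^{n-1}$, so $\lambda_\zeta=\kappa_m$. Moreover
\[\sum_{j\geq0}\kappa_jz^j=\Big(1+\sum_i(-1)^iP_iz^i\Big)^{-1}\equiv\Big(1+\sum_i(-1)^iP_iz^i\Big)^{p-1}\pmod{\n^{[p]}}.\]
All the multinomial coefficients on the right are non-zero, and no $P_i$ occurs to a power above $p-1$. So $\kappa_m\notin\n^{[p]}$ provided that $m$ is a sum of $p-1$ integers from $\{0,1,\dots,n\}$, avoiding $1$ if $H=\SL_n$. The bounds on $m$ ensure this (recall that $n\geq3$ for $\SL_n$).

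Finally, $Q_\zeta=\epsilon\pi_{n+m}$, and Newton's identities give $\partial\pi_{n+m}/\partial P_n=\pm(n+m)\kappa_m$. Since $\epsilon(n+m)\equiv1$ modulo $p$, we get $\partial Q_\zeta/\partial P_n=\pm\kappa_m$. The ideal $\n^{[p]}$ is stable under derivations, so $Q_\zeta\notin\n^{[p]}$.
\end{proof}

\subsection{The exceptional groups}
Let $H$ be as in (c), of rank $r$. Then $h\in\{6,12,18,30\}$, and in each type all the prime divisors of $2h$ are bad. Thus $p\nmid 2h$. We use two further standard consequences of the hypothesis on $p$. First, $X^*(T)/\Z\Psi$ has no $p$-torsion for any $\Psi\subseteq\Phi$ \cite[I.4]{SS70}. Second, restriction identifies $\Lambda=F[\h]^H$ with $F[\ft]^W$, and the generators $P_1,\dots,P_r$ have the same degrees as in characteristic zero; see \cite{Dem73} and \cite[\S7]{Jan04}. We number them so that $\deg P_r=h$; the other degrees are smaller. Write $\partial_i=\partial/\partial P_i$.

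Let $\xi_i\colon\h\to\h$ be the gradient of $P_i$. An $H$-equivariant polynomial map $\h\to\h$ restricts to a $W$-equivariant map $\ft\to\ft$. It is determined by this restriction, since the conjugates of $\ft$ are dense. For the same reason the values of the $\xi_i$ commute.

Put $\Delta=\prod_{\alpha>0}d\alpha\in F[\ft]$. Its factors are non-zero and pairwise non-proportional, and $p\neq 2$, so every anti-invariant polynomial or power series on $\ft$ is divisible by $\Delta$. On $\ft$, the determinant $\det(\xi_1,\dots,\xi_r)$ is an anti-invariant of degree $\deg\Delta$. It is non-zero, because $F(\ft)/F(\ft)^W$ is separable. So it is a non-zero scalar multiple of $\Delta$. By Cramer's rule, the $\xi_i$ are a $\Lambda$-basis of the $W$-equivariant polynomial maps $\ft\to\ft$. Hence $M$ consists of all the $H$-equivariant polynomial maps $\h\to\h$, and the properties listed in \S\ref{sec:lower} hold. From now on we work on $\ft$. We use coordinates given by a basis of the cocharacter lattice, so that the $p$-operation raises each coordinate to the power $p$.

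\begin{lemma}\label{steinberg}
If $\eta\in M\setminus\n M$, then $\eta^{[p]}\notin\n^{[p]}M$.
\end{lemma}
\begin{proof}
Modulo $\n^{[p]}M$, the element $\eta^{[p]}$ is a non-trivial $F$-linear combination of the $\xi_i^{[p]}$. So it suffices to show that the matrix expressing the $\xi_i^{[p]}$ in terms of the $\xi_i$ has determinant outside $\n^{[p]}$. Since $\det(\xi_1^{[p]},\dots,\xi_r^{[p]})=\det(\xi_1,\dots,\xi_r)^p$, this determinant is a non-zero scalar multiple of $\Delta^{p-1}$.

Consider the Weyl denominator $\delta=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})\in F[T]$. Then $\delta^{p-1}$ is $W$-invariant; it is the Steinberg character. The ring $F[T]^W$ is a polynomial ring in the orbit sums $\theta_i$ of the fundamental weights $\varpi_i$. In these variables, $\delta^{p-1}$ is the sum of $\prod\theta_i^{p-1}$ and a combination of monomials $\prod\theta_i^{b_i}$ with $\sum b_i\varpi_i<(p-1)\rho$ in the dominance order. Each of the latter has some $b_i<p-1$. So $\prod(\partial/\partial\theta_i)^{p-1}$ sends $\delta^{p-1}$ to $\pm1$. Let $\mathcal O$ be the completion of $F[T]^W$ at the image of $1\in T$, with maximal ideal $\n_{\mathcal O}$. It follows that $\delta^{p-1}\notin\n_{\mathcal O}^{[p]}$.

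The morphism $T\to\ft$ given by $t\mapsto\sum_{\alpha\in\Phi}\alpha(t)\alpha^\vee$ is $W$-equivariant and sends $1$ to $0$. Its differential at $1$ is $y\mapsto\sum d\alpha(y)\alpha^\vee=2hy$, as one sees over $\mathbb Q$ from Schur's lemma and $|\Phi|=rh$. Since $p\nmid2h$, it identifies the completed local rings of $T$ at $1$ and of $\ft$ at $0$. Taking invariants identifies $\mathcal O$ with the completion of $\Lambda$ at $\n$. The anti-invariant $\delta$ becomes the product of $\Delta$ and an invariant, so $\delta^{p-1}\in\Delta^{p-1}\mathcal O$. Hence $\Delta^{p-1}\notin\n^{[p]}$.
\end{proof}

The entries of the Gram matrix $\Gamma=(\la\xi_i,\xi_j\ra)$ lie in $\Lambda$ and have degree less than $2h$. So we can write $\Gamma=P_r\Gamma'+\Gamma''$, where $\Gamma'$ and $\Gamma''$ have entries in $F[P_1,\dots,P_{r-1}]$. In characteristic zero, the next lemma is the starting point of Saito's theory \cite{Sai93}.

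\begin{lemma}\label{saito}
The determinant of $\Gamma'$ is a non-zero constant.
\end{lemma}
\begin{proof}
The polynomial $\det\Gamma$ is a non-zero scalar multiple of $\Delta^2$, and has degree $rh$. Its coefficient of $P_r^r$ is $\det\Gamma'$, which is therefore constant. It remains to find $v\in\ft$ with $P_1(v)=\dots=P_{r-1}(v)=0$ and $\Delta(v)\neq0$.

Let $w\in W$ be a Coxeter element. Its eigenspace for $e^{2\pi i/h}$ on $X_*(T)\otimes\mathbb C$ is a line on which no root vanishes \cite[V, \S6.2]{Bou68}. So the $h$-th cyclotomic polynomial divides the characteristic polynomial of $w$. As $p\nmid h$, there is an eigenvector $v\in\ft$ of $w$ whose eigenvalue has order $h$. Then $P_i(v)=0$ for $i<r$, because $0<\deg P_i<h$.

Let $\Psi=\{\alpha\in\Phi\mid d\alpha(v)=0\}$, and let $\Psi^\perp$ be its annihilator in $X_*(T)$. Both are $w$-stable. Since $X^*(T)/\Z\Psi$ has no $p$-torsion, $v\in\Psi^\perp\otimes F$. The characteristic polynomial of $w$ on $\Psi^\perp$ is a product of cyclotomic polynomials of orders dividing $h$, and it has a root of order $h$ in $F$. Hence it is divisible by the $h$-th cyclotomic polynomial. So $\Psi^\perp\otimes\mathbb C$ contains the line above, which forces $\Psi=\emptyset$.
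\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in case (c)]
We have $\zeta=\eta^{[p]}$, where $\eta$ is $X^{[p^{\tau-1}]}$ or $\xi_r$. Clearly $\xi_r\notin\n M$. In good characteristic, a regular nilpotent element $X_0$ satisfies $X_0^{[p^t]}\neq0$ whenever $p^t<h$ \cite{McN02}, whereas the elements of $\n M$ vanish on $\mathcal N$. So $\eta\notin\n M$ in both cases, and $\zeta\notin\n^{[p]}M$ by Lemma~\ref{steinberg}. Write $\zeta=\sum c_j\xi_j$, so that $\lambda_\zeta=c_r$. Since $\deg\zeta\geq h$, all the $c_j$ lie in $\n$.

The coordinates of $\zeta$ on $\ft$ are $p$-th powers, so all its directional derivatives $D_y\zeta$ vanish. We draw two consequences, using the fact that the gradient of $f\in\Lambda$ is $\sum_l(\partial_lf)\xi_l$. First, the gradient of $Q_\zeta$ is $\zeta$. Thus
\begin{equation}\label{closed}
c_j=\partial_jQ_\zeta,\qquad\text{and so}\qquad\partial_rc_j=\partial_jc_r.
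\end{equation}
Second, by the symmetry of the Hessian of $P_i$, the gradient of $\la\xi_i,\zeta\ra=\sum_j\Gamma_{ij}c_j$ is $D_\zeta\xi_i=\sum_jc_jD_{\xi_j}\xi_i$. Each $D_{\xi_j}\xi_i$ is $W$-equivariant, so it lies in $M$. Comparing coefficients of $\xi_l$, we find that the column vector $c=(c_j)$ satisfies
\begin{equation}\label{ode}
\Gamma\,\partial_lc=B_l\,c\qquad(1\leq l\leq r),
\end{equation}
where the entries of $B_l$ lie in $\Lambda$ and have degree less than $2h$. Write $B_l=P_rB_l'+B_l''$, as we did for $\Gamma$.

The $\partial_l$ act on $\bar\Lambda:=\Lambda/\n^{[p]}=F[P_1,\dots,P_r]/(P_1^p,\dots,P_r^p)$. Suppose that $c_r=0$ in $\bar\Lambda$. By \eqref{closed}, the images of the $c_j$ are killed by $\partial_r$, so they do not involve $P_r$. Taking the coefficient of $P_r$ in \eqref{ode} then gives $\Gamma'\partial_lc=B_l'c$ in $\bar\Lambda$. By Lemma~\ref{saito}, $\Gamma'$ is invertible. Hence the ideal of $\bar\Lambda$ generated by the $c_j$ is stable under every $\partial_l$. This ideal is non-zero, since $\zeta\notin\n^{[p]}M$. So it contains the socle element $\prod P_i^{p-1}$, and by differentiation it contains $1$. This is impossible, as all $c_j\in\n$.

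Therefore $\lambda_\zeta=c_r\notin\n^{[p]}$. Since $c_r=\partial_rQ_\zeta$, also $Q_\zeta\notin\n^{[p]}$.
\end{proof}

This completes the proof of Theorem~\ref{level}.

\subsection{The standard construction}
The standard construction divides by a central subgroup, so we need the lower bound modulo the centre.

\begin{lemma}\label{adjoint}
Let $k'/k$ be finite and purely inseparable, and put $A=k'\otimes_k\bar k$. Let $H$ be a simple simply connected $\bar k$-group satisfying $(\dagger)$, with adjoint group $H_{\ad}$. If $s<E(k'/k,h)$, then there is $g\in H(\m_A)$ such that $g^{p^s}$ has non-trivial image in $H_{\ad}(A)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{vanish}, $\fa_s(\m_A)\neq0$. If $p$ is very good, then $H\to H_{\ad}$ is \'etale and Theorem~\ref{level} applies. Otherwise $H=\SL_n$ with $p\mid n$. If $n$ is not a power of $p$, we use \eqref{nonscalar}.

There remains the case that $n$ is a power of $p$, and then $p$ is odd by ($\dagger$). We know that $p^s<q_1+\dots+q_n$. Suppose $p^s\geq q_1+\dots+q_{n-1}$. Both sides are multiples of $q_n$, so they are equal. Modulo $p-1$ this reads $1\equiv n-1\equiv0$, which is false. Hence $s<E(k'/k,n-1)$. By Theorem~\ref{level}, some $g\in\SL_{n-1}(\m_A)$ has $g^{p^s}\neq1$, and this element is not scalar in $\SL_n(A)$.
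\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $k=k_s$, so that each $G_i'$ is split. Let $H_i$ be the corresponding $\bar k$-group and $T_i$ its maximal torus. Put $A_i=k_i\otimes_k\bar k$, with maximal ideal $\m_i$, and put $C_u=\RR_u(C_{\bar k})(\bar k)$. The map $\psi=(\psi_i)$ sends $C_u$ into $\prod T_{i,\ad}(\m_i)$. It follows that the geometric unipotent radical of the semidirect product in \eqref{std} has group of points
\[V:=\prod_iH_i(\m_i)\rtimes C_u.\]
Surjections preserve unipotent radicals over $\bar k$, so $\RR_u(G_{\bar k})(\bar k)$ is the image of $V$.

Let $s=E(G)$, and take $gc\in V$, with $g=(g_i)$ and $c\in C_u$. Then $(gc)^{p^s}=g'c^{p^s}$, where
\[g'=g\,(cgc^{-1})\,(c^2gc^{-2})\cdots(c^{p^s-1}gc^{1-p^s}).\]
We have $c^{p^s}=1$ by the choice of $s$. The $i$-th component of $g'$ is also the $H_i$-component of $(g_i\psi_i(c))^{p^s}$ in $\widehat H_i(\m_i)=H_i(\m_i)\rtimes T_{i,\ad}(\m_i)$. It is trivial by Proposition~\ref{upper} and Lemma~\ref{vanish}. This proves the upper bound in (i) and (ii).

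The group $C_u$ embeds in $\RR_u(G_{\bar k})(\bar k)$. Moreover $(g,c)\mapsto g\psi(c)$ defines a homomorphism $G(\bar k)\to\prod H_{i,\ad}(A_i)$. So by Lemma~\ref{adjoint}, the exponent is at least $E(k_i/k,h_i)$ whenever $G_i'$ satisfies ($\dagger$). This proves (i).

For the lower bound in (ii), fix $i$ such that ($\dagger$) fails. Unless $H_i$ has type $A_1$ or $B_2$, its root system has a closed subsystem of type $A_{n-1}$ with $n\geq3$ odd and $h_i\leq4n$. Indeed, for $A_{m-1}$, $B_m$, $C_m$ and $D_m$ take whichever of $m$ and $m-1$ is odd. For $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ take $n=3,3,3,5,9$ respectively. The resulting homomorphism $\SL_n\to H_i\to H_{i,\ad}$ has central kernel. By Lemma~\ref{adjoint} for $\SL_n$, the exponent is at least $E(k_i/k,n)\geq E(k_i/k,h_i)-2$.

In types $A_1$ and $B_2$ we have $p=2$, and we may assume $k_i\neq k$. Write $A_i$ as in \eqref{trunc}. Then $E(k_i/k,h_i)$ is at most $\log_2q_1+1$ and $\log_2q_1+2$ respectively. For a long root $\alpha$, the element $\phi(\alpha^\vee(1+x_1))\in C_u$ has image in $T_{i,\ad}(A_i)$ of order $q_1/2$ and $q_1$ respectively. This finishes the proof.
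\end{proof}

\begin{proof}[Proof of Corollary \ref{weil}]
For $\GL_h$, combine Theorem~\ref{level} and Lemma~\ref{vanish}. Otherwise assume $k=k_s$. Then $\R_{k'/k}(G')$ has a presentation \eqref{std} in which every $k_i$ is $k'$, the $G_i'$ are the simple factors of the simply connected cover of $\D(G')$, and $C=\R_{k'/k}(T')$ for a maximal torus $T'$ of $G'$; see \cite[Prop.~1.3.4, Thm.~4.1.1]{CGP15}. Here $C_u$ is a product of copies of $1+\m_A$, so it has exponent $\log_pq_1\leq E(k'/k,h)$. Now apply Theorem~\ref{main}(i).
\end{proof}

\section{Frobenius kernels and Borel subgroups}

We finish with an application to finite group schemes and some examples. The exponent of an infinitesimal group scheme is the least $s$ for which $[p^s]$ is the trivial morphism. Note that every non-increasing sequence $q_1,\dots,q_l$ of powers of $p$ greater than $1$ occurs in \eqref{trunc}: adjoin the roots $t_i^{1/q_i}$ to $\F_p(t_1,\dots,t_l)$.

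\begin{cor}\label{frob}
Let $H$ be a simple group satisfying $(\dagger)$, with Coxeter number $h$. For $a\geq1$, the Frobenius kernel $H_{(a)}$ has exponent $a+\lceil\log_ph\rceil$.
\end{cor}
\begin{proof}
The exponent depends only on $p$ and the root datum, so we are free to choose the ground field. Put $q=p^a$, and take $k'/k$ with $l=\dim H$ and $q_1=\dots=q_l=q$. Then $A=k'\otimes_k\bar k$ is isomorphic to $\bar k[H_{(a)}]$, so the group $H(\m_A)=H_{(a)}(A)$ contains the universal point of $H_{(a)}$. By Corollary~\ref{weil}, the exponent of $H_{(a)}$ is therefore $E(k'/k,h)$. Since $\dim H\geq2h-1$, the minimum in the definition of this integer is $hq$.
\end{proof}

Computer calculations reported in \cite[Rem.~4.5(iv)]{BMRS19} suggested that $H(\m_A)$ always has the same exponent as $B(\m_A)$. A counterexample, $\SL_2$ in characteristic $2$, was found in \cite{BGS}. For $\GL_n$ the suggestion is correct for every extension $k'/k$, by Corollary~\ref{weil} and \cite[Thm.~1.1(ii)]{BGS}. In general, however, it fails in every odd characteristic as well.

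\begin{example}\label{borel}
Let $p$ be odd and $H=\Sp_{2p-2}$, so that $h=2p-2$. Take $l=2p$ and $q_1=\dots=q_l=p$. The minimum defining $E(k'/k,h)$ is $2p(p-1)>p^2$, so $H(\m_A)$ has exponent $3$. On the other hand, $\m_T$ is generated by $p-1$ elements, and every element of $\m_A$ has $p$-th power zero. So $\m_T^j$ vanishes on $B(\m_A)$ for $j>(p-1)^2$. Since $p^2-h+1>(p-1)^2$, it follows from \eqref{onB} that $B(\m_A)$ has exponent at most $2$.
\end{example}

\begin{example}\label{sharp}
Both parts of ($\dagger$) are needed. Let $p=2$.

(i) Let $H=\SL_n$ with $n=2^t$. Take $q_1=4$ and $q_2=\dots=q_l=2$, with $l\geq2n$. Then $E(k'/k,n)=t+2$. If $1+X\in H(\m_A)$, then the equation $\det(1+X)=1$ shows that the trace of $X$ lies in $\m_A^2$. So all the non-leading coefficients of the characteristic polynomial of $X$ lie in $\m_A^2$, and their squares vanish. Squaring the Cayley--Hamilton identity gives $X^{2n}=0$. Hence the exponent is at most $t+1$. For $n=2$, compare \cite[Prop.~4.3]{BGS}.

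(ii) Let $H$ have type $G_2$, and take $q_1=\dots=q_l=2$ with $l\geq11$. Then $E(k'/k,6)=4$. In characteristic $2$ the restricted Lie algebra of $H$ is isomorphic to $\mathfrak{psl}_4$, so $H_{(1)}$ is a quotient of $(\SL_4)_{(1)}$. The latter is killed by $8$, again by squaring the Cayley--Hamilton identity. Since $H(\m_A)=H_{(1)}(A)$, the exponent is at most $3$.
\end{example}

\end{document}
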